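\documentclass[11pt]{amsart}
\usepackage{amssymb,bm}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{bigtheorem}{Theorem}
\renewcommand{\thebigtheorem}{\Alph{bigtheorem}}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{subsection}

\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\Ap}{\mathbb A_f^p}
\newcommand{\calS}{\mathcal S}
\newcommand{\calZ}{\mathcal Z}
\newcommand{\calM}{\mathcal M}
\newcommand{\calD}{\mathcal D}
\newcommand{\calI}{\mathcal I}
\newcommand{\VV}{\bm V}
\newcommand{\dR}{\mathrm{dR}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\Spin}{\mathrm{Spin}}
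\newcommand{\GSpin}{\mathrm{GSpin}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\rad}{\mathrm{rad}}
\newcommand{\iso}{\cong}

\title[Irreducibility of height strata]{Irreducibility of height strata on orthogonal Shimura varieties and on the moduli of K3 surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We count the irreducible components of the finite height strata in the mod $p$ reduction of the Shimura variety attached to an arbitrary quadratic lattice of signature $(n,2)$ with $n\ge 5$. It follows that K3 surfaces of given degree and given finite height form an irreducible family in every characteristic. The proof combines a positivity argument for maximal lattices with a calculation of $p$-adic monodromy.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

This paper determines the irreducible components of the finite height strata on integral models of orthogonal Shimura varieties of dimension at least five, with no condition on the prime or on the local structure of the lattice. The stratification was introduced for K3 surfaces by Artin \cite{Ar}, and its geometry was developed in \cite{vdGK,Og2,EvdG}, mainly in characteristics prime to the degree.

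\subsection{Statement of the main results}

Let $p$ be any prime, and let $k$ be an algebraic closure of $\F_p$. For $d\ge 1$, write $\calM_{2d}$ for the moduli stack over $k$ of K3 surfaces with a primitive polarization of degree $2d$. The formal Brauer group of such a surface has height $1,\ldots,10$ or $\infty$, and $\calM_{2d,h}$ denotes the reduced locally closed substack on which the height is $h$. We prove the following as Theorem \ref{thm:k3}.

\begin{bigtheorem}\label{ThmA}
For every $p$, every $d$, and every $1\le h\le 10$, the stack $\calM_{2d,h}$ is nonempty, smooth, and irreducible of dimension $20-h$. The same holds for quasi-polarized K3 surfaces.
\end{bigtheorem}

The case $h=1$ amounts to the irreducibility of $\calM_{2d}$, which is a theorem of Madapusi \cite{MP1,Ma}. The case $p\nmid 2d$ is found in \cite[Theorem 1.4]{vdG}, which builds on \cite{EvdG}. The general irreducibility theorems of Kret--Shin \cite{KS} and van Hoften--Xiao \cite{vHX} concern Shimura varieties of hyperspecial and parahoric level, respectively. When $p^2\mid d$ the level is not parahoric, and to our knowledge Theorem \ref{ThmA} was then open for every $h\ge 2$.

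Theorem \ref{ThmA} comes from a result about arbitrary lattices. Let $L$ be a quadratic lattice over $\Z_{(p)}$ of signature $(n,2)$. Following \cite{HM,Ma}, we embed $L$ into a self-dual lattice, and obtain a model $\calS(L)$ of the GSpin Shimura variety of $L$ as the primitive part of a special cycle; see \S\ref{ss:cycles}. Its special fiber is again stratified by height. Set
\[
\overline L=(L/pL)/\rad(L/pL),
\]
where the radical consists of the vectors of norm zero that are orthogonal to everything, and let $w$ be the Witt index of $\overline L$ over $\F_p$. The next statement is contained in Theorem \ref{thm:main}.

\begin{bigtheorem}\label{ThmB}
Assume $n\ge 5$, and let $h\geq 1$ be an integer. The height $h$ stratum of $\calS(L)_k$ is nonempty if and only if $h\le w$, and it is then smooth of dimension $n+1-h$. In that case, the part of the stratum in the closure of any one geometric component of the generic fiber has two irreducible components if $2h=\dim\overline L$, and is irreducible otherwise.
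\end{bigtheorem}

\begin{remark}
For K3 surfaces the case of two components occurs exactly when $p\mid d$ and $h=10$. The two components are exchanged by a reflection of $L$, and have the same image in $\calM_{2d}$.
\end{remark}

\begin{remark}
The group underlying Theorem \ref{ThmA} is split at $p$, so one could also approach that theorem by combining \cite{KS} with a comparison of levels. We use the construction of Igusa varieties, but no earlier theorem on their irreducibility. In Theorem \ref{ThmB} the group may be ramified or fail to be quasi-split at $p$.
\end{remark}

\subsection{Sketch of the proof, part I: maximal lattices}

Let $P$ be the orthogonal complement of $L$ in the ambient self-dual lattice. If $P$ is maximal, then $\calS(L)$ is proper away from the cusps. Each height stratum is cut out in the preceding one by a Hasse invariant, which is a section of an ample line bundle. One therefore expects to prove irreducibility by induction on $h$, provided the closed strata are smooth in codimension one.

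Proposition \ref{prop:transverse} shows that the singular points of the $h^{\mathrm{th}}$ closed stratum are supersingular, of Artin invariant less than $h+\dim\rad(P/pP)$. This suffices unless $2h=\dim\overline L$. In that remaining case the stratum is a union of two smooth divisors inside the preceding one. We compute their normal bundles, find that they are positive, and conclude by the Hodge index theorem.

\subsection{Sketch of the proof, part II: changing the lattice}

For general $P$ the model $\calS(L)$ is far from proper, and positivity is of no direct use. Instead we pass to a maximal lattice by means of $p$-power isogenies. This idea is due to de Jong \cite{dJ} for abelian varieties, and to Madapusi \cite{Ma} for the ordinary locus of orthogonal Shimura varieties.

On the height $h$ stratum, the Frobenius invariants in the ambient crystal form a local system $N$ of self-dual $\Z_p$-lattices containing $P$. The tower that trivializes $N$ depends only on $P\otimes\Q$. So it suffices to know that this tower is connected over each component of the stratum for one choice of $P$. We check this for maximal $P$ by the method of Hida \cite{Hi} and Chai \cite{Ch}, using prime-to-$p$ Hecke operators that fix a CM point. A by-product, also part of Theorem \ref{thm:main}, is the following.

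\begin{bigtheorem}\label{ThmC}
In the situation of Theorem \ref{ThmB}, the monodromy group of $N$ on each component of the height $h$ stratum is the full pointwise stabilizer of $P$ in $\SO(N)$.
\end{bigtheorem}

\subsection{The structure of the paper}

The integral models are recalled in \S\ref{s:shimura}. In \S\ref{s:height} we define the height strata and study how they meet the special cycles. Maximal lattices are treated in \S\ref{s:maximal}. Theorems \ref{ThmB} and \ref{ThmC} are proved in \S\ref{s:igusa}, and Theorem \ref{ThmA} in \S\ref{s:k3}.

\subsection{The case $n<5$}

Some lower bound on $n$ is necessary. If $L$ is a sum of two hyperbolic planes, the Shimura variety is essentially a product of modular curves. Its height two stratum is made of fibers over supersingular points, and the number of these grows with $p$. We make no claim for $n=3,4$, nor about the supersingular locus.

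\subsection{Notation}

Let $W=W(k)$, and fix an embedding into $\C$ of an algebraic closure of $W[1/p]$. Frobenius is always denoted $\sigma$. The bilinear form of a quadratic form $Q$ is $[x,y]=Q(x+y)-Q(x)-Q(y)$. The form $Q$ takes integral values on every lattice, and $U$ is the hyperbolic plane over $\Z_p$. A submodule is \emph{singular} if $Q$ vanishes on it. In a self-dual quadratic module of even rank, a \emph{Lagrangian} is a singular direct summand of half the rank. Lagrangians fall \'etale locally into two families, and an \emph{orientation} is a labeling of these families. An isometry is \emph{proper} if it respects orientations.

An embedding is \emph{primitive} if its image is a direct summand. We use Witt's theorem in the following form, valid also for $p=2$ \cite[\S4]{Kn}: any two primitive isometric embeddings of a $\Z_p$-lattice into a self-dual $\Z_p$-lattice differ by an isometry of the latter.

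\section{Orthogonal Shimura varieties}\label{s:shimura}

In this section we set up the integral models and their special cycles. From now on $L$ is a $\Z_{(p)}$-lattice of signature $(n,2)$ with $n\ge5$, and $V=L\otimes\Q$.

\subsection{The ambient model}\label{ss:ambient}

Choose a self-dual $\Z_{(p)}$-lattice $L^\diamond\supsetneq L$ of signature $(2m-2,2)$, containing $L$ primitively, with $L^\diamond_p\iso U^m$. For example, one may glue $L$ to a positive definite lattice whose completion is $(L_p,-Q)$. Put $V^\diamond=L^\diamond\otimes\Q$ and
\[
G=\GSpin(V)\subset G^\diamond=\GSpin(V^\diamond),
\]
and let $\nu$ be the spinor similitude. Let $\calD\subset\calD^\diamond$ be the spaces of oriented negative planes, and let $K_p^\diamond=\GSpin(L^\diamond)(\Z_p)$. Denote by $\calS$ the integral canonical model over $W$, at infinite level away from $p$, so that
\[
\calS(\C)=G^\diamond(\Q)\backslash\calD^\diamond\times G^\diamond(\mathbb A_f)/K_p^\diamond .
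\]
Its quotients by neat compact open subgroups of $G^\diamond(\Ap)$ are smooth over $W$. Assertions about smoothness and dimension always refer to finite level. We need the following facts, which hold for all $p$; see \cite{MP2,KM} and \cite[\S4]{AGHM}, and \cite{MP3} for (d).

\begin{enumerate}
\item[(a)] There is a Kuga--Satake abelian scheme $A\to\calS$, defined up to prime-to-$p$ isogeny, whose homology is modeled on the Clifford algebra of $L^\diamond$. For connected $T\to\calS$ there is a positive definite $\Z_{(p)}$-lattice $V(A_T)$ of special endomorphisms, with a realization map to $V^\diamond\otimes\Ap$. Special points of the generic fiber extend to integral points.

\item[(b)] There is an oriented self-dual quadratic crystal $\VV$ of rank $2m$ on $\calS_k$. Its de Rham realization $\VV_\dR$ contains a singular line $F$, which as a line bundle is denoted $\bm\omega$. At $x\in\calS(k)$, the $W$-lattice $\VV_x$ is a direct summand of the endomorphisms of the Dieudonn\'e module of $A_x$. It contains a hyperbolic pair $e,f$, with $e$ lifting a generator of $F$, such that the Frobenius $\Phi$ of $\VV_x[1/p]$ is given by
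\begin{equation}\label{normal form}
\Phi e=p\cdot ue,\qquad \Phi f=p^{-1}\cdot uf,\qquad \Phi=u\ \text{ on }\langle e,f\rangle^\perp
\end{equation}
for a proper $\sigma$-linear isometry $u$ of $\VV_x$. An element of $V(A_x)\otimes\Q$ has a realization in $\VV_x[1/p]^{\Phi=1}$, and lies in $V(A_x)$ exactly when this realization lies in $\VV_x$.

\item[(c)] Deformations of $x$ to $k[\epsilon]$ correspond to singular lines lifting $F$, so the tangent bundle of $\calS_k$ is $\Hom(F,F^\perp/F)$. A special endomorphism lifts to $k[\epsilon]$ exactly when it is orthogonal to the lifted line. Its full deformation locus is defined by one equation.

\item[(d)] At finite level, $\calS$ is open in a projective $W$-scheme $\calS^*$. The fibers of the boundary have dimension at most one, and a power of $\bm\omega$ extends to an ample line bundle.

\item[(e)] The set of components of $\calS$ is $\Pi=\Z_{(p)}^{\times,>0}\backslash(\Ap)^\times$, and $G^\diamond(\Ap)$ acts on it through $\nu$.
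\end{enumerate}

\subsection{Special cycles}\label{ss:cycles}

The letter $P$ will denote any $\Z_{(p)}$-lattice spanning the positive definite space $V^\perp\subset V^\diamond$. Its rank is $r=2m-n-2$, and we abbreviate
\[
t=t(P)=\dim\rad(P/pP).
\]
One such lattice is $P_L=V^\perp\cap L^\diamond$.

Let $\calZ(P)\subset\calS$ be the closed subscheme over which every element of $P\subset V^\diamond\otimes\Ap$ is the realization of a special endomorphism. Its \emph{primitive part} is the open subscheme
\[
\calZ^\circ(P)=\calZ(P)\smallsetminus\bigcup_{P'\supsetneq P}\calZ(P').
\]
By (b), a $k$-point of $\calZ(P)$ is primitive if and only if $P/pP\to\VV_x/p\VV_x$ is injective. If $P$ is maximal then $\calZ^\circ(P)=\calZ(P)$.

Both schemes are stable under $G(\Ap)$. Let $K\subset G(\Ap)$ be the intersection with $G(\Ap)$ of a neat compact open subgroup $K^\diamond\subset G^\diamond(\Ap)$. The quotient $\calZ_K(P)$ is finite and unramified over $\calS/K^\diamond$, and is \'etale locally cut out by $r$ equations \cite[\S6]{MP2}. It maps to $\Pi_K=\Pi/\nu(K)$. The model of the introduction is
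\[
\calS(L)=\calZ^\circ_K(P_L).
\]

\begin{definition}
An integer $h\ge1$ is \emph{admissible} for $P$ if $P_p$ admits a primitive isometric embedding into $N=U^{m-h}$. It is \emph{critical} if in addition $2h+t=n+2$.
\end{definition}

\begin{lemma}\label{lem:lattice}
\begin{enumerate}
\item If $h$ is admissible then $2h+t\le n+2$. The primitive embeddings $P_p\to N$ form two $\SO(N)$-orbits if $h$ is critical, and one otherwise. If $h$ is critical, $P/pP$ contains a singular subspace of dimension $m-h$.
\item Let $P_0$ be a maximal lattice in $V^\perp$. Then $t(P_0)\le2$, and every $h$ admissible for $P$ is admissible for $P_0$.
\item An integer $h\ge1$ is admissible for $P_L$ if and only if $h\le w$, and is then critical if and only if $2h=\dim\overline L$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix a primitive embedding, and let $N'\subset N$ be the orthogonal complement of its image. The space $N'/pN'=(P/pP)^\perp$ has dimension $n+2-2h$. It contains $\rad(P/pP)$, with equality exactly when it is singular. If it is not singular, the reflection in a vector of $N'$ of unit norm is an improper isometry fixing $P$. If it is singular, any Lagrangian of $N/pN$ containing it lies in $P/pP$, so every isometry fixing $P$ is proper. Now (1) follows from Witt's theorem.

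Suppose three vectors of $P_0$ have independent images in the radical. Then $Q/p$ is integral on their span, and has a nontrivial zero $y$ modulo $p$. Adjoining $y/p$ to $P_0$ contradicts maximality. Next, an embedding $P_p\to N$ carries $P_{0,p}$ into some maximal lattice of $N[1/p]$. That lattice is isometric to $N$, and contains $P_{0,p}$ primitively. This proves (2).

The spaces $L/pL$ and $P_L/pP_L$ are orthogonal complements in $L^\diamond/pL^\diamond$, and so have the same radical. Thus $\dim\overline L=n+2-t$. By Witt's theorem, $h$ is admissible for $P_L$ if and only if $L_p$ contains $U^h$. By Hensel's lemma this means $h\le w$.
\end{proof}

\begin{lemma}\label{lem:generic}
If some $h$ is admissible for $P$, the fibers of $\calZ_K^\circ(P)(\C)\to\Pi_K$ are nonempty and connected.
\end{lemma}

\begin{proof}
We have $\calZ^\circ(P)(\C)=G(\Q)\backslash\calD\times X\times G(\Ap)$, where
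\[
X=\{g\in G^\diamond(\Q_p)/K_p^\diamond: P_p\text{ is a primitive sublattice of }gL_p^\diamond\}.
\]
Admissibility shows that $X$ is nonempty. By Witt's theorem $\mathrm O(V)(\Q_p)$ acts transitively on the lattices $gL_p^\diamond$ with $g\in X$, and the complement of $P_p$ in each contains $U$. So each lattice is fixed by a reflection of $V_p$. Therefore $G(\Q_p)$ acts transitively on $X$, and $\nu$ maps the stabilizer of a point onto $\Z_p^\times$. The claim now follows from strong approximation for $\Spin(V)$.
\end{proof}

\subsection{A reflection}\label{ss:reflection}

When $w=0$, Theorem \ref{ThmB} asserts only that the finite height strata are empty. This will follow from Corollary \ref{cor:smooth}, whose proof makes no use of the present subsection. Elsewhere we assume $w\ge1$.

By weak approximation there is a $\rho\in L$ with $Q(\rho)=1$. Conjugation by $\rho$ in the Clifford algebra acts on $V^\diamond$ as minus the reflection in $\rho$. It is an automorphism of the Shimura datum $(G^\diamond,\calD^\diamond)$ preserving $K_p^\diamond$, $\nu$, and each component of $\calD^\diamond$. So it induces an automorphism
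\[
\theta:\calS\to\calS
\]
over $\Pi$. It also induces an isomorphism $A\iso\theta^*A$ in the generic fiber, which extends over $\calS$ by normality. Changing the sign of the resulting map on $\VV$, we obtain an \emph{improper} isometry
\begin{equation}\label{improper}
\VV\iso\theta^*\VV
\end{equation}
of $F$-crystals. The corresponding map on $V^\diamond\otimes\Ap$ is the reflection in $\rho$, which fixes $V^\perp$. Hence $\theta$ preserves every $\calZ^\circ(P)$, and (\ref{improper}) is the identity on $P$.

\section{The height stratification}\label{s:height}

The first two subsections adapt to $\calS$ the description of the height strata given by Ogus \cite{Og2} and Ekedahl--van der Geer \cite{EvdG}. We give proofs, since we allow $p=2$. The main result of the section is Proposition \ref{prop:transverse}.

\subsection{The conjugate flag}\label{ss:flag}

By (\ref{normal form}), the reduction of $p\Phi$ is a map $\sigma^*\VV_\dR\to\VV_\dR$ with kernel $\sigma^*F^\perp$. Its image is a singular line $E_1\iso\bm\omega^{-p}$. The map $\Phi$ itself induces an isometry
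\[
\varphi_0:\sigma^*(F^\perp/F)\iso E_1^\perp/E_1 .
\]
To define $\varphi_0$, one evaluates the crystal on a local smooth lift of $\calS_k$ with a lift of Frobenius. Changing the lift alters a section $\sigma^*v$ by a multiple of $p$, and the derivative of $\sigma^*v$ is also a multiple of $p$. As $\Phi$ sends multiples of $p$ into $E_1$, both $E_1$ and $\varphi_0$ are well defined and horizontal.

Over any scheme mapping to $\calS_k$, let $E\subset F^\perp$ be a singular subbundle whose image $\overline E\subset F^\perp/F$ is a subbundle. Define the singular subbundle $\varphi(E)\supset E_1$ by
\[
\varphi(E)/E_1=\varphi_0(\sigma^*\overline E).
\]
We note two properties of this operation.
\begin{itemize}
\item Over $k[\epsilon]$, the bundle $\varphi(E)$ is the constant deformation of its fiber, because Frobenius factors through $k$.
\item If $\Lambda$ is a Lagrangian containing $F$, then $\varphi(\Lambda)$ is a Lagrangian of the opposite family. Indeed, in the notation of (\ref{normal form}), $\varphi$ takes $ke\oplus\Lambda_0$ to $u(kf\oplus\Lambda_0)$.
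\end{itemize}

At $x\in\calS(k)$, put $E_0=0$, and put $E_{i+1}=\varphi(E_i)$ as long as $E_i\subset F^\perp$. This is an increasing chain. The dimension goes up by one at each step unless $F\subset E_i$, in which case the chain is constant from $E_i$ onwards.

\begin{definition}
The point $x$ has \emph{height} $h$ if $E_{h-1}\subset F^\perp$ and $E_h\not\subset F^\perp$. In this case we set $s(x)=\infty$. If there is no such $h$, then $x$ is \emph{supersingular}, or of infinite height, and its \emph{Artin invariant} $s(x)$ is the least $s$ with $F\subset E_s$.
\end{definition}

For supersingular $x$ we have $s(x)\le m-1$, since $\varphi$ fixes no Lagrangian. A subscript $h$ will indicate the reduced locus of height exactly $h$.

Define locally closed subschemes $\calS^{[h]}\subset\calS_k$ by induction, starting from $\calS^{[1]}=\calS_k$. Over $\calS^{[h]}$ we have subbundles $E_1\subset\cdots\subset E_h$ with $E_{h-1}\subset F^\perp$ and
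\begin{equation}\label{graded}
E_i/E_{i-1}\iso\bm\omega^{-p^i}.
\end{equation}
The map $E_h/E_{h-1}\to\VV_\dR/F^\perp$ is a section $\mathrm{Ha}_h$ of $\bm\omega^{p^h-1}$. Let $\calS^{[h+1]}$ be its zero scheme, with the closed locus $F\subset E_h$ removed. By induction, $\{s<h\}$ is closed in $\calS_k$, and $\calS^{[h]}$ is closed in its complement and consists of the points there of height at least $h$.

As the $E_i$ are constant over $k[\epsilon]$, the tangent space of $\calS^{[h]}$ is the annihilator of $E_{h-1}$ in $\Hom(F,F^\perp/F)$. For the same reason, the locus $F\subset E_h$ in $\calS^{[h]}$ has tangent space $\Hom(F,E_h/F)$. Therefore
\begin{equation}\label{ss dimension}
\dim\{s\le c\}\le c-1 .
\end{equation}

\subsection{Crystals of finite height}

\begin{lemma}\label{lem:crystal}
If $x$ is supersingular, all slopes of $\VV_x$ are zero. If $x$ has height $h$, there is an orthogonal decomposition
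\[
\VV_x=(M\oplus M')\oplus(N_x\otimes W),\qquad N_x=\VV_x^{\Phi=1}\iso U^{m-h}.
\]
Here $M$ and $M'$ are dual singular submodules, stable under $\Phi$ after inverting $p$, and $M$ has a basis $e_1,\ldots,e_h$ with $\Phi e_i=e_{i+1}$ for $i<h$ and $\Phi e_h=p^{-1}e_1$.
\end{lemma}

\begin{proof}
Write a tilde for the preimage in $\VV_x$ of a subspace of $\VV_x/p\VV_x$. If $E_i\subset F^\perp$ then $\Phi\widetilde E_i\subset\widetilde E_{i+1}$. In the supersingular case we obtain a $\Phi$-stable lattice. The slopes are then nonnegative, and so are zero by self-duality.

Suppose $x$ has height $h$. The operator $\psi=p\Phi^h$ maps $\VV_x$ into $\widetilde E_h$, maps $\widetilde{F^\perp}$ into $\widetilde E_{h-1}$, and is bijective on $\VV_x/\widetilde{F^\perp}$. Let $M$ be the summand on which $\psi$ is bijective in the Fitting decomposition of $\VV_x$. It is spanned by $\psi$-fixed vectors, and one of these, say $v$, lies outside $\widetilde{F^\perp}$. The vectors $e_i=p\Phi^iv$ for $1\le i\le h$ are $\psi$-fixed and lift a basis of $E_h$. As $M\subset\widetilde E_h$, they form a basis of $M$.

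The corresponding summand $M'$ for the adjoint operator $p\Phi^{-h}$ is dual to $M$. Both are singular, since these operators multiply $Q$ by $p^2$, up to a power of $\sigma$. The quotient $(\VV_x+\Phi\VV_x)/\VV_x$ has length one, which is accounted for by $M$. So $\Phi$ preserves the self-dual lattice $(M\oplus M')^\perp$, which therefore equals $N_x\otimes W$. Orient this lattice by giving a Lagrangian $\Lambda$ the label of $M\oplus\Lambda$. The orientation is $\Phi$-invariant, and hence $N_x$ is split.
\end{proof}

We always orient $N_x$ as in this proof.

\subsection{Transversality}

At a point of $\calZ(P)(k)$, de Rham realization gives a $k$-linear map $c:P\otimes k\to F^\perp\cap E_1^\perp$. As $\Phi$ fixes $P$, we have
\begin{equation}\label{fixed}
\varphi_0(c(y))\equiv c(\sigma y)\pmod{E_1},
\end{equation}
where $\sigma$ acts on the second factor of $P\otimes k$. It follows by induction that every $E_i$ is orthogonal to $c(P\otimes k)$.

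\begin{proposition}\label{prop:transverse}
Suppose $x\in\calZ^\circ(P)(k)$ has height at least $h$, and $s(x)\ge h+t$. Then the maps
\[
(P\otimes k)\oplus E_{h-1}\to F^\perp/F\quad\text{and}\quad (P\otimes k)\oplus E_h\to\VV_x/p\VV_x
\]
are injective.
\end{proposition}

\begin{proof}
Put $R_i=c^{-1}(E_i)$. If $E_i\subset F^\perp$, then (\ref{fixed}) gives
\begin{equation}\label{R recursion}
R_{i+1}=\sigma\big(c^{-1}(E_i+F)\big)\supset R_i+\sigma R_i .
\end{equation}
Since $F\not\subset E_{h-1}$, both claims are equivalent to $R_h=0$.

We first show that if $E_i\subset F^\perp$, $F\not\subset E_i$, and $R_i\ne0$, then $R_{i+1}\neq R_i$. Otherwise $R_i$ is $\sigma$-stable, and so contains a nonzero $y\in P/pP$. As $x$ is primitive, $c(y)\ne0$. Let $j\le i$ be the least index with $c(y)\in E_j$. Then $j\ge1$, and (\ref{R recursion}) gives $c(y)\in E_{j-1}+F$. Hence $F\subset E_j$, a contradiction.

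Now assume $R_h\neq0$. If $x$ has finite height $h'\ge h$, then $E_{h'}\cap F^\perp=E_{h'-1}$. Thus $R_{h'-1}=R_{h'}\ne0$, contrary to the previous paragraph.

If $x$ is supersingular with Artin invariant $s$, the previous paragraph gives
\[
\dim R_s\ge1+s-h>t .
\]
But $E_{s+1}=E_s$, so $R_s$ is $\sigma$-stable and comes from a subspace of $P/pP$. As $E_s$ is singular and orthogonal to $c(P\otimes k)$, this subspace lies in the radical. This is again a contradiction.
\end{proof}

From now on we drop $c$ from the notation.

\begin{corollary}\label{cor:smooth}
At every point with $s\ge h+t$, the scheme $\calZ^\circ(P)\cap\calS^{[h]}$ is smooth of dimension $n+1-h$, with tangent bundle
\begin{equation}\label{tangent}
\Hom\big(F,(P+E_{h-1}+F)^\perp/F\big),
\end{equation}
and $\calZ^\circ(P)$ is smooth over $W$. In particular $\calZ^\circ(P)_h$ is smooth of dimension $n+1-h$. It is empty unless $h$ is admissible for $P$.
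\end{corollary}

\begin{proof}
The intersection is cut out in $\calS_k$ by $r+h-1$ equations, whose differentials are independent by Proposition \ref{prop:transverse}. At a primitive point $x$ of height $h$, the embedding $P_p\to N_x$ is primitive.
\end{proof}

\subsection{The type of a point}\label{ss:type}

For $x\in\calZ^\circ(P)_h(k)$, identify $N_x$ with $N=U^{m-h}$ by a proper isometry. The $\SO(N)$-orbit of the resulting embedding $P_p\to N$ is the \emph{type} of $x$. It is invariant under $G(\Ap)$.

Suppose $h$ is critical, so that there are two types. Fix a singular subspace $B\subset P/pP$ of dimension $m-h$. The type is determined by the family of the Lagrangian $B\subset N_x/pN_x$, that is, by the family of the Lagrangian subbundle $E_h\oplus B$ of $\VV_\dR$. So the type is locally constant. By (\ref{improper}), the automorphism $\theta$ exchanges the two types.

\section{Maximal lattices}\label{s:maximal}

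Throughout \S\ref{s:maximal} the lattice $P$ is maximal, so that $t\le2$, and at least one integer is admissible for $P$. We work at a finite level $K$.

\subsection{The statement}

Let $Z$ be a fiber of $\calZ_K(P)\to\Pi_K$. Define
\[
Y_h=(Z\cap\calS^{[h]})\smallsetminus\{s<h+t\}.
\]
By Corollary \ref{cor:smooth}, this is a smooth $k$-scheme of pure dimension $n+1-h$. It contains $Z_h$ as an open subscheme.

\begin{theorem}\label{thm:maximal}
Let $h$ be admissible for $P$. Then $Y_h$, and hence also $Z_h$, has at most two components if $h$ is critical, and at most one otherwise.
\end{theorem}

We argue by induction on $h$ in the next three subsections.

\subsection{The case $h=1$}

The open subscheme $Z'=Z\smallsetminus\{s\le t\}$ is smooth over $W$ with special fiber $Y_1$. Its generic fiber is geometrically irreducible by Lemma \ref{lem:generic}. Let $Z^*$ be the normalization of $\calS^*$ in the function field of $Z'$. It is projective over $W$ and contains $Z'$ as an open subscheme. By \S\ref{ss:ambient}(d) and (\ref{ss dimension}), the fibers of $Z^*\smallsetminus Z'$ have dimension at most one.

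Embed $Z^*$ into a projective space. Choose $n-1$ general hyperplanes over $k$, lift them to $W$, and let $C\subset Z^*$ be the resulting linear section. Its special fiber is a smooth curve contained in $Y_1$, and meets every component of $Y_1$. Hence $C$ is smooth and projective over $W$. Its generic fiber is geometrically connected, being a section of a geometrically irreducible projective variety of dimension $n$ by $n-1$ hyperplanes. By Zariski's connectedness theorem $C_k$ is connected, and therefore so is $Y_1$.

\subsection{The inductive step}\label{ss:induction}

Suppose $h\ge2$ is admissible. Then $h-1$ is admissible and not critical. We may assume that $Y=Y_{h-1}$ is nonempty, and so by induction it is irreducible. Its dimension $\delta=n+2-h$ satisfies
\[
\delta\ge h+t\quad\text{and}\quad\delta\ge4,
\]
because $2h+t\le n+2$ and $n\ge5$. The first inequality is strict unless $h$ is critical.

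Let $D\subset Y$ be the zero scheme of $\mathrm{Ha}_{h-1}$. It is the union of the open subscheme $Y_h$ and the closed subset $\{s=h+t-1\}$, which has dimension at most $h+t-2$. In particular $D$ is a Cartier divisor. It suffices to bound the number of its irreducible components.

Let $Y^*$ be the closure of $Y$ in $Z^*$. By (\ref{ss dimension}),
\[
\dim(Y^*\smallsetminus Y)\le\max(1,\,h+t-3)\le\delta-3 .
\]
So $\delta-2$ general hyperplanes cut out on $Y^*$ a smooth irreducible projective surface $\Sigma$ contained in $Y$. It meets each irreducible component of $D$ in a nonempty curve, and $\bm\omega|_\Sigma$ is ample.

If $h$ is not critical, then $D\smallsetminus Y_h$ has dimension at most $\delta-3$, and so $\Sigma$ avoids it. The ample divisor $D\cap\Sigma$ is connected, lies in $Y_h$, and meets every component of $Y_h$. Thus $Y_h$ is connected.

\subsection{The critical stratum}

Keep the notation of \S\ref{ss:induction}, and suppose $h$ is critical. Then $2h=n+2-t\ge5$, so $h\ge3$. Fix $B\subset P/pP$ as in \S\ref{ss:type}.

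By Proposition \ref{prop:transverse}, $E_{h-1}\oplus B$ is a singular subbundle of $\VV_\dR|_Y$ of rank $m-1$. It lies in exactly one Lagrangian subbundle of each family. Call these $\Lambda_+$ and $\Lambda_-$, and let $D_\pm\subset Y$ be the closed subscheme where $F\subset\Lambda_\pm$. A point of $Y$ lies in $D$ exactly when the singular line $F$ is orthogonal to $E_{h-1}\oplus B$. Hence $D=D_+\cup D_-$ as sets.

\begin{lemma}\label{lem:normal bundle}
Let $C$ be an irreducible component of $D$ contained in $D_+$. Then $C$ is a smooth connected component of $D_+$, and its normal bundle in $Y$ has class
\[
\frac{p^{h-1}-p}{p+1}\cdot\bm\omega\in\mathrm{Pic}(C)\otimes\Q .
\]
The same holds for $D_-$.
\end{lemma}

\begin{proof}
On a $k[\epsilon]$-point of $Y$, the bundle $E_{h-1}\oplus B$ is constant, and hence so is $\Lambda_+$. The tangent space of $D_+$ is therefore
\[
\Hom\big(F,(P+\Lambda_+)^\perp/F\big).
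\]
As $P\otimes k$ embeds into $N\otimes k$, its singular subspaces have dimension at most $m-h$. So $\Lambda_+\cap(P\otimes k)=B\otimes k$, and $P+\Lambda_+$ has rank $r+h$. The tangent space thus has dimension $\delta-1=\dim C$, which proves the first claim.

Comparison with (\ref{tangent}) identifies the conormal bundle of $C$ with
\[
F\otimes\frac{P+\Lambda_+}{P+E_{h-2}+F}\iso F\otimes\frac{\Lambda_+}{B\oplus E_{h-2}\oplus F}\iso\det\Lambda_+\otimes(\det E_{h-2})^{-1}.
\]
Now work additively in $\mathrm{Pic}(C)\otimes\Q$. Put $\lambda_\pm=\det\Lambda_\pm$ and $a=p+p^2+\cdots+p^{h-2}$. By (\ref{graded}) we have $\det E_{h-2}=-a\,\bm\omega$ and $\det E_{h-1}=-(p+pa)\,\bm\omega$. The line bundles $\Lambda_\pm/(E_{h-1}\oplus B)$ are dual to each other, so
\[
\lambda_++\lambda_-=-2(p+pa)\,\bm\omega .
\]
Over $C$ the Lagrangian $\varphi(\Lambda_+)$ is defined. It contains $\varphi(E_{h-2}\oplus B)=E_{h-1}\oplus B$, and lies in the family opposite to $\Lambda_+$. Thus $\varphi(\Lambda_+)=\Lambda_-$, and
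\[
\lambda_-=-p\,\bm\omega+p(\lambda_+-\bm\omega).
\]
These two relations give $(p+1)\lambda_+=-2pa\,\bm\omega$. The normal bundle has class
\[
-\lambda_+-a\,\bm\omega=\frac{(p-1)a}{p+1}\,\bm\omega=\frac{p^{h-1}-p}{p+1}\,\bm\omega .\qedhere
\]
\end{proof}

Since $h\ge3$, the lemma shows that the curve $C\cap\Sigma$ has positive self-intersection on $\Sigma$. Two different components of $D$ inside $D_+$ would give two disjoint curves with this property, which the Hodge index theorem forbids. The same applies to $D_-$. So $D$ has at most two irreducible components, and Theorem \ref{thm:maximal} is proved.

\section{Igusa towers}\label{s:igusa}

We return to infinite level away from $p$, and to arbitrary lattices $P$. Fix $1\le h\le m-1$, and write $N=U^{m-h}$ as before.

\subsection{Independence of the lattice}

By Lemma \ref{lem:crystal}, the crystals $\VV_x$ at any two points of height $h$ are isometric. The isometry can be taken proper, as $N$ admits reflections. It follows that the Dieudonn\'e modules of the $A_x$ are isomorphic compatibly with their $G^\diamond$-structures. Indeed, $\GSpin(L^\diamond)(W)\to\SO(L^\diamond)(W)$ is surjective, so we may arrange that the two Frobenius operators differ by a scalar. This scalar lies in $W^\times$, and is removed by Lang's theorem. In other words, $\calS_h$ is a single central leaf.

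Fix a point of this leaf. Let $J$ be the group of tensor-preserving self-quasi-isogenies of its $p$-divisible group, and let $J^{\mathrm{int}}\subset J$ be the subgroup of automorphisms. We use the following properties of the Igusa variety $\mathrm{Ig}$, which classifies tensor-preserving trivializations of $A[p^\infty]$; see \cite{HK}, and \cite[\S\S5--6]{KS} for arbitrary $p$.
\begin{itemize}
\item $\mathrm{Ig}$ is a pro-\'etale $J^{\mathrm{int}}$-torsor over the perfection of $\calS_h$.
\item The action of $J^{\mathrm{int}}\times G^\diamond(\Ap)$ extends to $J\times G^\diamond(\Ap)$. For $j\in J$, the abelian varieties at $y$ and $jy$ are related by a tensor-preserving $p$-power quasi-isogeny, which respects the level structures and is given by $j$ in the two trivializations.
\end{itemize}

The lattice $N$ acts on the Dieudonn\'e module by endomorphisms, and so $\GSpin(N)(\Q_p)\subset J$. This subgroup commutes with the kernel of the surjection $J^{\mathrm{int}}\to\SO(N)$. Let $\calI$ be the quotient of $\mathrm{Ig}$ by that kernel. It is the $\SO(N)$-torsor of proper isometries $N_x\iso N$, and it carries an action of $\GSpin(N)(\Q_p)\times G^\diamond(\Ap)$.

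Let $\lambda:V^\perp\otimes\Q_p\to N[1/p]$ be an isometric embedding. Choose $P$ with $\lambda(P)\subset N$. On the preimage of $\calZ(P)$ in $\calI$, crystalline realization is a continuous map to $\Hom(P_p,N)$. Let $\calI(\lambda)\subset\calI$ be its fiber over $\lambda$, a closed subset stable under $G(\Ap)$.

If $\lambda|_{P_p}$ is primitive, then $\calI(\lambda)$ is a torsor over the locus of type $\lambda$ in the perfection of $\calZ^\circ(P)_h$. Its structure group is the stabilizer $H_\lambda\subset\SO(N)$ of $\lambda$.

\begin{lemma}\label{lem:transport}
The set $\calI(\lambda)$ does not depend on $P$. If $2h<n+2$, then for any $\lambda$ and $\lambda'$ there is a $G(\Ap)$-equivariant homeomorphism $\calI(\lambda)\iso\calI(\lambda')$.
\end{lemma}

\begin{proof}
Closed subsets of $\calI$ are determined by their $k$-points. By \S\ref{ss:ambient}(b), a $k$-point above $x$ lies in $\calI(\lambda)$ exactly when, for each $y\in V^\perp$, some element of $V(A_x)\otimes\Q$ has prime-to-$p$ realization $y$ and crystalline realization $\lambda(y)$. This condition does not involve $P$. It also shows that $j\,\calI(\lambda)=\calI(j\lambda)$ for $j\in\GSpin(N)(\Q_p)$. If $2h<n+2$ then $\lambda$ is not surjective, so $\SO(N)(\Q_p)$ acts transitively on the embeddings by Witt's theorem over $\Q_p$.
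\end{proof}

\subsection{Special points}

For $x\in\calZ^\circ(P)_h(k)$, let $H_x\subset\SO(N_x)$ be the pointwise stabilizer of $P$. The stabilizer of $x$ in $\Spin(V)(\Ap)$ acts on $N_x$ through $H_x$. Denote the closure of its image by $\Gamma_x\subset H_x$.

\begin{proposition}\label{prop:special}
Let $\lambda:P_p\to N$ be a primitive embedding, and let $g\in H_\lambda$. There is a point $x\in\calZ^\circ(P)(k)$ of height $h$ such that $\Gamma_x$ contains every element of $H_x$ of trivial spinor norm, and also contains an element with the same spinor norm as $g$.
\end{proposition}

\begin{proof}
Using $\lambda$, choose $g_p\in G^\diamond(\Q_p)$ such that $g_pL_p^\diamond=U^h\oplus N$, with $P_p$ primitive in the second summand. By weak approximation on a Grassmannian, there is an orthogonal decomposition $V=V_1\oplus V_2$ over $\Q$ in which $V_1$ has signature $(2h-2,2)$ and is $p$-adically close to $U^h[1/p]$. Then $V_{1,p}\cap g_pL_p^\diamond$ is again split and self-dual. By Witt's theorem we may therefore assume that
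\[
U^h[1/p]=V_{1,p},\qquad N[1/p]=(V_2\oplus V^\perp)_p .
\]
Put $G_i=\GSpin(V_i)$. Lift $g$ to $\widetilde g\in G_2(\Q_p)\cap\GSpin(N)(\Z_p)$.

Let $\mathcal O$ be the ring of integers of the unramified extension of $\Q_p$ of degree $h$. Embed
\[
\mathcal O^\times\subset\mathrm{GL}_h(\Z_p)\subset\SO(U^h).
\]
The spinor norm restricts to the field norm, which maps $\mathcal O^\times$ onto $\Z_p^\times$. So we can find $b\in\mathcal O^\times$ with a lift $\widetilde b\in\GSpin(U^h)(\Z_p)$ such that $\nu(\widetilde b)\nu(\widetilde g)=1$. After perturbing $b$, we may assume:
\begin{itemize}
\item[$(*)$] the characteristic polynomial on $V_{1,p}$ is a product of two distinct, mutually reciprocal, irreducible polynomials of degree $h$.
\end{itemize}
This is an open condition on elements of $G_1(\Q_p)$.

We claim that there are $\gamma_i\in G_i(\Q)$, with $(\gamma_1,\gamma_2)$ arbitrarily close to $(\widetilde b,\widetilde g)$, such that $\nu(\gamma_1)\nu(\gamma_2)=1$ and $\gamma_1$ fixes an oriented negative plane $z\subset V_1\otimes\R$. The groups $G_i$ and $\Spin(V_i)$ satisfy weak approximation, and if $\dim V_i\ge3$ then $\nu(G_i(\Q))$ contains every positive rational number \cite{PR}. If $h\ge2$, first choose $\gamma_2$, and note that $\nu(\gamma_2)>0$. Then choose $\gamma_1$ in the appropriate coset of $\Spin(V_1)(\Q)$, close to $\widetilde b$ at $p$ and close to a regular elliptic element at $\infty$. If $h=1$, then $V_1$ is negative definite and $\dim V_2\ge3$, and we choose $\gamma_1$ first. This proves the claim.

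By $(*)$ the centralizer of $\gamma_1$ in $G_1$ is a torus, so $[z,g_p]\in\calZ^\circ(P)(\C)$ is a special point. Let $x\in\calZ(P)(k)$ be its reduction. All vectors of $N\cap V^\diamond$ are special endomorphisms at $x$. Hence $\VV_x=\VV_1\oplus(N\otimes W)$ with $\VV_1$ of rank $2h$, and $x$ is primitive.

The special point makes $\VV_1[1/p]$ into a weakly admissible filtered isocrystal with an action of $\gamma_1$. By $(*)$ it is a direct sum of two dual weakly admissible summands. Each has rank $h$ and carries an action of a field of degree $h$ over $\Q_p$, so is isoclinic. The Hodge line is an eigenline of $\gamma_1$, and so lies in one of the summands. The Hodge numbers of the two summands therefore add up to $1$ and $-1$, and their slopes are $\pm1/h$. By Lemma \ref{lem:crystal}, the point $x$ has height $h$, and $N_x=N$.

Suppose $\gamma\in\Spin(V)(\Q)\cap g_pK_p^\diamond g_p^{-1}$ fixes $z$ and preserves $V_1$. Its image in $\Spin(V)(\Ap)$ fixes $[z,g_p]$, and hence fixes $x$. The induced action on the special endomorphisms $N\cap V^\diamond$ is that of $\gamma$ or its inverse, according to convention. So $\gamma|_N\in\Gamma_x$. Taking $\gamma=\gamma_1\gamma_2$ gives an element close to $g$, which has the same spinor norm as $g$. Taking $\gamma\in\Spin(V_2)(\Q)\cap\GSpin(N)(\Z_p)$ gives, by weak approximation, a dense subgroup of the kernel of the spinor norm on $H_x$.
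\end{proof}

\subsection{Monodromy}

\begin{proposition}\label{prop:connected}
Let $P$ be maximal, and let $\lambda:P_p\to N$ be a primitive embedding. The fibers of $\calI(\lambda)\to\Pi$ are nonempty and connected.
\end{proposition}

\begin{proof}
The stratum $\calZ(P)_h$ is nonempty by Proposition \ref{prop:special}. The group $G(\Ap)$ acts transitively on $\Pi$, and $\theta$ exchanges the types when there are two. So every type occurs over every element of $\Pi$. Applying Theorem \ref{thm:maximal} at each finite level and passing to the limit, we see that the connected components of $\calZ(P)_h$ are indexed by pairs consisting of a type and an element of $\Pi$. In particular they are permuted transitively by $G(\Ap)$ and $\theta$, and each is stable under $\Spin(V)(\Ap)$.

For $x\in\calZ(P)_h(k)$, let $\mathrm{Mon}_x\subset H_x$ be the monodromy group of the local system $N$ on the component through $x$. We must show that $\mathrm{Mon}_x=H_x$. By the previous paragraph, for any two points $x$ and $x'$ there is an isometry $N_x\iso N_{x'}$ that fixes $P$ and carries $\mathrm{Mon}_x$ to $\mathrm{Mon}_{x'}$.

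Let $X$ be a component of type $\lambda$, and let $H'\subset H_\lambda$ be an open subgroup. The group $\Spin(V)(\Ap)$ acts on the finite set of components of $\calI(\lambda)|_X/H'$. The kernel of this action is open, as the cover and its components descend to finite level. For every $\ell\ne p$ the space $V_\ell$ is isotropic, so $\Spin(V)(\Q_\ell)$ is generated by unipotent elements \cite{PR} and has no nontrivial finite quotient. The action is therefore trivial.

It follows that $\Spin(V)(\Ap)$ preserves every connected component of $\calI(\lambda)$. The same holds for the other type, if there is one. Hence $\Gamma_x\subset\mathrm{Mon}_x$ for all $x$. By Proposition \ref{prop:special}, and the independence of $x$ noted above, $\mathrm{Mon}_x$ contains the kernel of the spinor norm on $H_x$ and has the same spinor norms as $H_x$. So $\mathrm{Mon}_x=H_x$.
\end{proof}

\subsection{Completion of the proof}

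\begin{theorem}\label{thm:main}
Let $P$ be any lattice in $V^\perp$, and let $h$ be admissible for $P$. Each fiber of $\calZ^\circ(P)_h\to\Pi$, and each fiber of $\calZ_K^\circ(P)_h\to\Pi_K$, has exactly two connected components if $h$ is critical, and exactly one otherwise. On each component, the monodromy group of $N$ is the pointwise stabilizer of $P$ in $\SO(N)$.
\end{theorem}

\begin{proof}
Let $\lambda:P_p\to N$ be primitive. We claim that the fibers of $\calI(\lambda)\to\Pi$ are nonempty and connected. If $2h=n+2$, then $P_p\iso N$ is maximal, and this is Proposition \ref{prop:connected}. Otherwise, Lemma \ref{lem:lattice} provides a primitive embedding $\lambda_0$ of a maximal lattice. Lemma \ref{lem:transport} and Proposition \ref{prop:connected} then give $G(\Ap)$-equivariant bijections
\[
\pi_0(\calI(\lambda))\iso\pi_0(\calI(\lambda_0))\iso\Pi .
\]
Every equivariant map $\Pi\to\Pi$ is a translation, and the claim follows.

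The image in $\calZ^\circ(P)_h$ of a fiber of $\calI(\lambda)\to\Pi$ is the locus of type $\lambda$ over the given element of $\Pi$. The same is true at level $K$. As the type is locally constant, the components are counted by Lemma \ref{lem:lattice}(1). The assertion about monodromy is the connectedness of the torsor.
\end{proof}

Theorems \ref{ThmB} and \ref{ThmC} follow by taking $P=P_L$, and using Lemma \ref{lem:lattice}(3), Lemma \ref{lem:generic}, and Corollary \ref{cor:smooth}.

\section{Moduli of K3 surfaces}\label{s:k3}

It remains to transfer Theorem \ref{thm:main} along the period map. We do not need the period map to be surjective.

\subsection{The period map}

Let $\mathrm{II}_{18,2}$ be the even unimodular lattice of signature $(18,2)$. Take for $L\subset L^\diamond$ the localizations at $p$ of
\[
\mathrm{II}_{18,2}\oplus(\Z,\,dx^2)\subset\mathrm{II}_{18,2}\oplus(\Z^2,\,dx^2+xy+py^2).
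\]
Up to sign, the smaller lattice is the primitive cohomology of a K3 surface of degree $2d$. Here $n=19$, $m=11$, and $w=10$. The dimension of $\overline L$ is $21$ if $p\nmid d$, and $20$ if $p\mid d$. In \S\ref{ss:reflection} we take $\rho$ to be a root of $\mathrm{II}_{18,2}$, and we let $K$ be a sufficiently small principal congruence subgroup, so that $\theta$ descends to level $K$.

Let $\calM$ be the smooth locus of the moduli stack over $W$ of K3 surfaces with a primitive quasi-polarization $\xi$ of degree $2d$. It consists of the points where the de Rham class of $\xi$ is not in $F^2H^2_\dR$, and contains all points of finite height \cite[\S2]{Og1}.

The following is proved in \cite{MP1} for odd $p$, and in \cite[Appendix A]{KM} and \cite{IIK} for all $p$. We state it after pulling back from the special orthogonal group to $\GSpin$.

\begin{theorem}[Madapusi Pera, Kim--Madapusi Pera, Ito--Ito--Koshikawa]\label{thm:period}
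There are a finite \'etale surjection $\calM'\to\calM$ and an \'etale morphism
\[
\kappa:\calM'\to\calZ_K(P_L)
\]
extending the complex period map. The primitive $\ell$-adic and crystalline cohomology of the universal surface, with rational coefficients and a Tate twist, is the pullback of the orthogonal complement of $P_L$.
\end{theorem}

As $\calZ_K(P_L)$ is smooth along the image of $\kappa$, a generator of $P_L$ has nonzero de Rham realization there. So $\kappa$ lands in $\calS(L)$. It preserves heights, by Lemma \ref{lem:crystal} and the relation between the formal Brauer group and the slopes of crystalline cohomology.

On the locus where $\xi$ is ample, $\kappa$ is separated, \'etale, and injective in the generic fiber by the Torelli theorem. By flatness over $W$, it is an open immersion on this locus.

\subsection{The irreducibility theorem}

\begin{theorem}\label{thm:k3}
For $1\le h\le10$, the height $h$ stratum $\calM_h\subset\calM_k$ is nonempty, smooth, and irreducible of dimension $20-h$. It contains $\calM_{2d,h}$ as a dense open substack.
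\end{theorem}

\begin{proof}
Smoothness and the dimension follow from Corollary \ref{cor:smooth}.

We next prove nonemptiness. Over $k$ there is a supersingular K3 surface whose Picard lattice contains a hyperbolic pair $e,f$; any surface of Artin invariant one will do \cite{RS}. After applying reflections and a sign, we may assume that the primitive class $\xi=e+df$ is nef. As $\xi\cdot f=1$, the class of $\xi$ is not in $F^2H^2_\dR$. So $\calM_k$ has a supersingular point. Near this point, the locus of height at least $h$ is defined by $h-1$ equations \cite{Ar}, and so has dimension at least $20-h\ge10$. The strata of finite height greater than $h$ have smaller dimension. The supersingular locus has dimension at most $9$, by (\ref{ss dimension}) and the bound $s\le m-1$. Hence $\calM_h\neq\emptyset$.

Let $\eta$ be a generic point of $\calM'_h$, so that $\kappa(\eta)$ is the generic point of a component of $\calS(L)_h$. By Theorem \ref{thm:main} at infinite level, the prime-to-$p$ monodromy group of this component contains $K\cap\Spin(V)(\Ap)$. So no nonzero primitive $\ell$-adic class on the geometric fiber at $\eta$ has finite Galois orbit. That fiber therefore has Picard rank one, and $\xi$ is ample on it. This proves that $\calM_{2d,h}$ is dense in $\calM_h$.

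Let $\calM^0$ be the part of the ample locus of $\calM'$ lying over the neutral element of $\Pi_K$, viewed as an open subscheme of $\calS(L)$. It is finite \'etale over the ample locus of $\calM$. The latter is connected, being flat over $W$ with connected generic fiber. Hence
\[
\calM^0_h\to\calM_{2d,h}
\]
is surjective. Unless $p\mid d$ and $h=10$, the source is irreducible by Theorem \ref{thm:main}, and we are done.

In the remaining case $\calM^0_h$ has at most two components, one of each type. The automorphism $\theta$ acts on the complex period domain by the reflection in $\rho$. This reflection extends to an isometry of the K3 lattice fixing the polarization. So in the generic fiber, $\theta$ preserves $\calM^0$ and commutes with the projection to $\calM$. An automorphism of the generic fiber of a finite \'etale cover of a normal base extends over that base, and by separatedness the extension agrees with $\theta$. As $\theta$ exchanges the two types, either component of $\calM^0_h$ surjects onto $\calM_{2d,h}$, which is therefore irreducible.
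\end{proof}

\end{document}
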